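\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\def\pa{\partial}
\newcommand{\En}{\mathcal{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Decay and confinement for the relativistic Euler equations on Schwarzschild and Kerr backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove integrated local energy decay for the relativistic Euler equations on a Schwarzschild exterior, for pressures satisfying $k\rho\le p\le\rho$ with $k>0$. The estimate holds for all weak solutions of finite energy, without smallness, symmetry or entropy conditions. On Kerr we prove the same estimate outside the photon shell, unconditionally for small $|a|$, and for solutions of bounded energy for all $|a|<M$. The shell must be excluded: we construct stationary fluid tori inside it for every $a\ne0$. Finally, for causal barotropic fluids with nondecreasing sound speed, we show that all global finite energy solutions decay locally, in time average, if and only if $a=0$ and $\int_0dp/(\rho+p)=\infty$.
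\end{abstract}

A perfect fluid on a fixed black hole background is governed by the equations
\begin{equation}\label{euler}
\nabla^\mu T_{\mu\nu}=0,\qquad T_{\mu\nu}=(\rho+p)u_\mu u_\nu+pg_{\mu\nu},\qquad g(u,u)=-1.
\end{equation}
We ask whether a finite amount of fluid must eventually leave the vicinity of the black hole, by falling in or by escaping. For a gas of massive particles the answer is no, as the stationary tori of~\cite{fm,ajs} show. These tori need the enthalpy to stay positive at the vacuum boundary. They leave the question open for radiation, $p=\rho/3$, and for the other linear laws $p=k\rho$.

What is known about the dynamics of $(\ref{euler})$ on Schwarzschild is mainly linear or spherically symmetric. Moncrief~\cite{mo} showed the linear stability of steady spherical accretion. LeFloch and Xiang constructed spherically symmetric solutions of bounded variation for linear equations of state~\cite{lx} and studied their late time behaviour numerically~\cite{lx2}. Spherically symmetric dust is treated in~\cite{lmw}. To our knowledge, no decay estimate has been available for general solutions of $(\ref{euler})$ outside a black hole.

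For waves, such estimates come from energy currents with nonnegative divergence. See~\cite{bs,dr1,dr2} for Schwarzschild, \cite{ab,drs} for Kerr, and~\cite{mwy} for large solutions of defocusing semilinear equations on Schwarzschild. There are analogous results for the massless Vlasov equation~\cite{abj,bi}. On Kerr, vector field multipliers alone do not suffice~\cite{al}, and one uses a frequency decomposition or the Carter constant. Neither these tools nor commutation can be applied to a fluid with shocks and vacuum regions.

In this paper we construct currents whose divergence is \emph{pointwise} nonnegative for every state of the fluid. On Schwarzschild, if $k\rho\le p\le\rho$ and $0<\delta<1$, they give
\[
E(\tau)+\int_{\{0\le t^*\le\tau\}}\left(\frac{\rho}{r}+\Big(1-\frac{3M}r\Big)^2\frac{\En}{r^{1+\delta}}\right)\le CE(0)
\]
for every weak solution, for as long as it exists. Here $\En$ is the energy density, nondegenerate at the horizon, $E$ is its integral, and $C$ depends only on $M$, $k$ and $\delta$. The versions for Kerr are Theorems~\ref{bound} and~\ref{iled} of Section~\ref{estsec}. For global solutions of bounded energy they imply that whatever energy does not fall into the black hole either approaches the photon shell or recedes at the speed of light (Corollary~\ref{final}).

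Rotation, however slow, changes the answer to our question. For each $a\neq0$, two counter-rotating streams can hold one another in place inside the photon shell (Theorem~\ref{tori}). Thus a Kerr black hole can retain a torus of radiation fluid forever, whereas a Schwarzschild black hole cannot. Theorem~\ref{class} determines exactly which black holes and equations of state lead to decay.

\section{The background and the fluid}\label{setsec}
We normalise $M=1$ and take $0\le a<1$. In Boyer--Lindquist coordinates, set
\[
\Delta=r^2-2r+a^2,\qquad q=r^2+a^2\cos^2\theta,\qquad P=(r^2+a^2)\pa_t+a\pa_\phi .
\]
On the exterior $r>r_H=1+\sqrt{1-a^2}$, the Kerr metric has the orthonormal frame
\[
e_0=\frac{P}{\sqrt{\Delta q}},\qquad e_1=\sqrt{\frac\Delta q}\,\pa_r,\qquad
e_2=\frac{\pa_\theta}{\sqrt q},\qquad e_3=\frac{\pa_\phi+a\sin^2\theta\,\pa_t}{\sqrt q\,\sin\theta}.
\]
Numerical indices refer to this frame, and $\pa_r$ is always the Boyer--Lindquist vector field.

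The metric is regular at the future horizon $\mathcal H^+=\{r=r_H\}$ in the Kerr--Schild coordinates $t^*=t+\int2r\Delta^{-1}dr$, $\phi^*=\phi+\int a\Delta^{-1}dr$. The slices $\Sigma_\tau=\{t^*=\tau,\ r>r_H\}$ are spacelike, with lapse comparable to $1$. Let $n$ be their future unit normal and let $\mathcal R_\tau=\{0\le t^*\le\tau,\ r>r_H\}$. We measure the size of tensors in orthonormal frames containing $n$, and integrate with respect to the induced volume forms. The vector field
\[
Z=\Delta^{-1}P-\pa_r
\]
is future null and smooth up to $\mathcal H^+$, with $Zr=-1$. The horizon is generated by the Killing field $L=\pa_t+\omega\pa_\phi$, where $\omega=a/(r_H^2+a^2)$. Note that
\begin{equation}\label{gradr}
q\nabla r=\Delta\pa_r=P-\Delta Z,\qquad\quad P=(r_H^2+a^2)L\quad\text{on }\mathcal H^+.
\end{equation}

The function $\sigma=\sqrt\Delta-\sqrt r$ satisfies $\sigma'\ge\frac12$, because $(r-1)^2>\Delta$. Moreover $\sigma(r_H)<-1$ and $0\le\sigma(3)\le a\le\sigma(4)$. There are therefore unique radii
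\[
r_H<r_1\le3\le r_2\le4\qquad\text{with}\qquad\sigma(r_1)=-a,\quad\sigma(r_2)=a.
\]
They solve $r^2-3r\pm2a\sqrt r=0$, and are the radii of the prograde and retrograde circular null geodesics~\cite{bpt}. We call $\{r_1\le r\le r_2\}$ the \emph{photon shell} and put
\[
d=\operatorname{dist}(r,[r_1,r_2]).
\]
For $a=0$ the shell is the photon sphere and $d=|r-3|$.

Throughout, $\rho$, $p$ and the future directed velocity $u$ are measurable, and
\[
0\le p\le\rho.
\]
No equation of state is assumed until Section~\ref{torsec}. The tensor $T$ then obeys the dominant energy condition: $T(X,X')\ge0$ for future causal $X$, $X'$. In particular, in any orthonormal frame its components are bounded by the time-time component, which is at least $\rho$. Set
\[
\En=T(n,n),\qquad E(\tau)=\int_{\Sigma_\tau}\En,\qquad S=T_{22}+T_{33},\qquad U=T_{00}-T_{11}.
\]
We have $S\le C\En$ everywhere, and $T_{00}$ is comparable to $\En$ away from $\mathcal H^+$. From $(\ref{euler})$ we read off
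\begin{equation}\label{alg1}
T_{11}\ge p,\qquad S\ge2p,\qquad -\rho\le\tr T=3p-\rho\le2p,
\end{equation}
\begin{equation}\label{alg2}
U=S+\rho-3p=\rho-p+(\rho+p)(u_2^2+u_3^2)\ge0,\qquad T_{03}^2\le2T_{00}U.
\end{equation}
The last inequality uses $(\rho+p)u_0^2=T_{00}+p\le2T_{00}$.

For a vector field $V$, the current $T_{\mu\nu}V^\nu$ has divergence
\[
K^V=T^{\mu\nu}\nabla_\mu V_\nu .
\]
By a \emph{solution} on $[0,\tau_*)$, with fluid data of energy $E(0)<\infty$ on $\Sigma_0$, we mean a triple $(\rho,p,u)$ such that $E\in L^\infty_{\rm loc}([0,\tau_*))$ and
\begin{equation}\label{weak}
\int_{\{0<t^*<\tau_*\}}K^V=\int_{\Sigma_0}T(V,n)
\end{equation}
for all smooth $V$ with compact support in $\{0\le t^*<\tau_*,\ r>r_H\}$. By approximation, $(\ref{weak})$ holds also for Lipschitz $V$. A solution is \emph{global} if $\tau_*=\infty$. Positive times $\tau$ are always understood to be Lebesgue points of the map $\tau\mapsto T|_{\Sigma_\tau}\in L^1$. This excludes only a set of measure zero.

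\section{Currents from radial vector fields}
Let $X=F(r)\pa_r$. As in~\cite{ab}, we compute with the rescaled inverse metric
\[
qg^{-1}=-\Delta^{-1}P\otimes P+\Delta\,\pa_r\otimes\pa_r+q(e_2\otimes e_2+e_3\otimes e_3),
\]
whose last term does not depend on $r$. We find
\[
\mathcal L_Xg^{-1}=-\frac{2rF}{q}g^{-1}+\frac{F\Delta'-2F'\Delta}{q}\,\pa_r\otimes\pa_r
-\frac Fq\,\pa_r\big(\Delta^{-1}P\otimes P\big).
\]
Now $K^X=-\frac12T_{\mu\nu}(\mathcal L_Xg^{-1})^{\mu\nu}$, $\pa_rP=2r\pa_t$ and $\sqrt q\,\pa_t=\sqrt\Delta\,e_0-a\sin\theta\,e_3$. Hence
\begin{equation}\label{KF}
K^X=\Big(F'-\frac{r-1}{\Delta}F\Big)T_{11}+\frac{F}{q\Delta}Q+\frac{rF}{q}\tr T,
\end{equation}
where
\[
Q=\big(2r\Delta-(r-1)q\big)T_{00}-2ra\sin\theta\sqrt\Delta\,T_{03}.
\]
If we write $F=f\sqrt\Delta$, this becomes
\begin{equation}\label{Kf}
K^X=\sqrt\Delta\left(f'T_{11}+\frac{f}{q\Delta}Q+\frac{rf}q\tr T\right).
\end{equation}
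For large $r$, since $T_{00}+\tr T=T_{11}+S$, formula $(\ref{KF})$ gives
\begin{equation}\label{Kfar}
K^X=F'T_{11}+\frac FrS+O(r^{-2})FT_{00}.
\end{equation}

Define
\begin{equation}\label{bpm}
b_\pm=2r\Delta-(r-1)r^2\pm2ra\sqrt\Delta=r(\sigma\pm a)\big(\sqrt\Delta\pm a+\sqrt r\big).
\end{equation}
The last factor is positive. So $b_+$ has the sign of $r-r_1$, and $b_-$ has the sign of $r-r_2$.

\begin{proposition}\label{Qprop}
We have $Q\le-\frac12d\,T_{00}$ for $r\le r_1$, and $Q\ge\frac12d\,T_{00}$ for $r\ge r_2$.
\end{proposition}
\begin{proof}
Since $|T_{03}|\le T_{00}$, the quantity $Q$ lies between the two numbers
\[
\Big(2r\Delta-(r-1)(r^2+a^2)+(r-1)a^2\sin^2\theta\pm2ra\sqrt\Delta\sin\theta\Big)T_{00}.
\]
The upper one is nondecreasing in $\sin\theta$, so $Q\le b_+T_{00}$. For $r\ge3$ we have $r\sqrt\Delta\ge(r-1)a$. The lower one is then nonincreasing in $\sin\theta$, so $Q\ge b_-T_{00}$. Now use $(\ref{bpm})$ and $\sigma'\ge\frac12$, noting that the last factor in $(\ref{bpm})$ is at least $1$ in both cases.
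\end{proof}

The term in $(\ref{Kf})$ which does not respect the photon shell is the trace. It accounts for the weight of slowly moving fluid. If $p\ge k\rho$, however, $(\ref{alg1})$ bounds it by a multiple of $T_{11}$, whatever the velocity. It can therefore be absorbed by making $f'/|f|$ large.

\section{Construction of the multipliers}
Fix $0<k\le1$ and $0<\delta<1$. Define $X^\pm=F_\pm\pa_r$ by
\[
F_-=\begin{cases}
-\Delta e^{-B_1r},&r_H\le r\le r_0,\\
c_-\sqrt\Delta\,(r_1^{-2}-r^{-2}),&r_0\le r\le r_1,\\
0,&r\ge r_1,
\end{cases}
\]
\[
F_+=\begin{cases}
0,&r\le r_2,\\
\sqrt\Delta\,\big(e^{(r-r_2)/k}-1\big),&r_2\le r\le R_0,\\
c_+(1-r^{-\delta}),&r\ge R_0.
\end{cases}
\]
Here $r_H<r_0<r_1$, $R_0\ge6$, and the constants $c_\pm>0$ make $F_\pm$ continuous. The weight $-r^{-2}$ is taken from~\cite{dr2}, where it cancels the Lagrangian term in a current for the wave equation. Here it will balance the largest possible value of the trace.

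Near the horizon we add a version of the red-shift vector field of~\cite{dr1,dr3}:
\[
N=Z+B_2(r-r_H)n,\qquad Y=X^-+\epsilon\,\zeta(r)N.
\]
The smooth cutoff $\zeta$ equals $1$ for $r\le r_H+\eta<r_0$ and vanishes for $r\ge r_0$.

Finally, let $\chi_1(r)$ and $\chi_2(r)$ be smooth functions which decrease from $1$ to $0$ on $[5,6]$ and $[\frac94,\frac52]$ respectively, and are constant on either side. As in~\cite{ab}, we interpolate between $L$ and $\pa_t$ by $W_i=\pa_t+\omega\chi_i\pa_\phi$. Our multipliers are
\[
V_1=Y+B_3W_1+B_4X^+,\qquad V_2=Y+B_5W_2.
\]
They are bounded, with bounded covariant derivatives, up to $\mathcal H^+$. The constants $B_i$, $r_0$, $R_0$, $\eta$, $\epsilon$ are chosen in the next section. Note that $Y$ and $V_2$ do not involve $k$ or $\delta$.

\section{Positivity}\label{possec}
\begin{proposition}\label{inner}
The constants in $Y$ can be chosen so that
\[
K^Y\ge c\,(p+d^2\En)\one_{r<r_1},
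\]
with $c>0$ depending only on $a$. For $0\le a\le\frac12$, the numbers $c$, $B_1$, $B_2$, $r_0-r_H$, $\eta$, $\epsilon$ can be taken independent of $a$.
\end{proposition}
\begin{proof}
For $r\le r_0$, formula $(\ref{KF})$ gives
\[
e^{B_1r}K^{X^-}=B_1\Delta T_{11}+(r-1)U-\frac{r\Delta}q(2T_{00}+\tr T)+\frac{2ra\sin\theta\sqrt\Delta}{q}T_{03}.
\]
We have $r/q\le1$ and $\tr T\le2T_{00}$. By $(\ref{alg2})$,
\[
2\sqrt\Delta\,|T_{03}|\le\frac{r-1}2U+\frac{4\Delta}{r-1}T_{00}.
\]
Take $B_1=5+4/(r_H-1)$, or any larger number. Then choose $r_0<r_1$ so that $B_1\Delta\le(r-1)/2$ on $[r_H,r_0]$. Since $T_{11}+U=T_{00}$, we obtain
\begin{equation}\label{in1}
K^{X^-}\ge e^{-B_1r}\Delta T_{00}\qquad(r_H<r\le r_0).
\end{equation}

For $r_0\le r\le r_1$ we use $(\ref{Kf})$ with $f=c_-(r_1^{-2}-r^{-2})\le0$. By $(\ref{alg1})$,
\[
f'T_{11}+\frac{rf}q\tr T\ge\Big(f'+\frac{2f}r\Big)T_{11}=\frac{2c_-}{rr_1^2}T_{11}.
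\]
Since $|f|\ge cd$, Proposition~\ref{Qprop} yields
\begin{equation}\label{in2}
K^{X^-}\ge c\,(p+d^2\En)\qquad(r_0<r<r_1).
\end{equation}

We next show that, for large $B_2$ and small $\eta$,
\begin{equation}\label{red}
K^N\ge c\,\En\qquad(r_H\le r\le r_H+\eta).
\end{equation}
Consider all symmetric tensors $T$ at points of $\mathcal H^+\cap\{t^*=0\}$ which obey the dominant energy condition and have $T(n,n)=1$. They form a compact set. On this set
\[
K^N=K^Z+B_2T(n,\nabla r),
\]
and $T(n,\nabla r)$ is a positive multiple of $T(n,L)\ge0$, by $(\ref{gradr})$.

Suppose that $T(n,L)=0$. The vector $T^\mu{}_\nu L^\nu$ is causal or zero, and is orthogonal to $n$, so it vanishes. For any causal $X$, the vector $T^\mu{}_\nu X^\nu$ is then causal or zero and orthogonal to $L$, so it is a multiple of $L$. Hence $T=\kappa L\otimes L$ with $\kappa>0$. Now $[Z,L]=0$ and
\[
q\,g(L,L)=-\Delta(1-a\omega\sin^2\theta)^2+\sin^2\theta\,\big(a-\omega(r^2+a^2)\big)^2.
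\]
Therefore
\[
K^Z=\frac\kappa2Z\big(g(L,L)\big)=\frac\kappa q(r_H-1)(1-a\omega\sin^2\theta)^2>0.
\]
By compactness, $K^N>0$ on the whole set once $B_2$ is large. Continuity and stationarity give $(\ref{red})$.

On $[r_H+\eta,r_0]$ we have $|K^{\zeta N}|\le C\En$. For small $\epsilon$, its contribution is absorbed by $(\ref{in1})$. Together with $(\ref{in2})$ and $(\ref{red})$, this proves the inequality. For the uniformity statement, include $a\in[0,\frac12]$ among the variables in the compactness argument, take $\zeta$ to be a fixed function of $r-r_H$, and note that $r_H-1$ and $r_1-r_H$ are bounded below.
\end{proof}

Set
\[
\mathcal D=\left(\frac\rho r+\frac{d^2}{r^2}\Big(\frac Sr+\frac{\En}{r^{1+\delta}}\Big)\right)\one_{d>0}.
\]

\begin{proposition}\label{V1prop}
Suppose that $p\ge k\rho$. For suitable $R_0$, $B_3$, $B_4$, the field $V_1$ is future timelike on $\mathcal H^+$ and $K^{V_1}\ge c\,\mathcal D$. All constants depend only on $a$, $k$, $\delta$.
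\end{proposition}
\begin{proof}
By $(\ref{alg1})$ and $(\ref{alg2})$ we have $\rho\le S/(2k)$ and $T_{00}\le T_{11}+S+\rho$. For $r\ge R_0$, with $R_0$ large, $(\ref{Kfar})$ therefore gives
\[
c_+^{-1}K^{X^+}\ge\frac{\delta}{r^{1+\delta}}T_{11}+\frac{S}{2r}-\frac C{r^2}T_{00}\ge c\,\mathcal D.
\]
For $r_2\le r\le R_0$ we use $(\ref{Kf})$ with $f=e^{(r-r_2)/k}-1\ge d$. Since $\tr T\ge-\rho\ge-T_{11}/k$,
\[
f'T_{11}+\frac{rf}q\tr T\ge\Big(f'-\frac fk\Big)T_{11}=\frac{T_{11}}k\ge\rho.
\]
With Proposition~\ref{Qprop}, we conclude that $K^{X^+}\ge c\,\mathcal D\one_{r>r_2}$. By Proposition~\ref{inner}, also $K^Y\ge c\,\mathcal D\one_{r<r_1}$.

On $\mathcal H^+$, by $(\ref{gradr})$,
\begin{equation}\label{hor}
Y+BL=\epsilon Z+\big(B-e^{-B_1r_H}(r_H^2+a^2)\big)L.
\end{equation}
This is future timelike for large $B$. Let $B_3$ be such a value. Finally,
\begin{equation}\label{KW}
|K^{W_i}|=|\omega\chi_i'\,T(\pa_\phi,\nabla r)|\le Ca\,\En\one_{\operatorname{supp}\chi_i'}.
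\end{equation}
Since $d\ge1$ on $[5,6]$, the term $B_3K^{W_1}$ is absorbed by $B_4K^{X^+}$ for large $B_4$.
\end{proof}

\begin{proposition}\label{V2prop}
There are absolute constants $a_0,B_5,c>0$ such that, for $a\le a_0$, the field $V_2-cn$ is future timelike on $r\ge r_H$ and
\[
K^{V_2}\ge c\,(p+d^2\En)\one_{r<r_1}.
\]
\end{proposition}
\begin{proof}
For $a=0$ we have $W_2=\pa_t$, which is null on $\mathcal H^+$ and timelike outside. By $(\ref{hor})$, $Y+B\pa_t$ is future timelike near $\mathcal H^+$ for some $B$. Increasing $B$ preserves this and makes the field timelike everywhere. This fixes $B_5$.

Now let $a$ be small. On $r\le3$ the field $V_2$ remains uniformly timelike, since it depends continuously on $a$. On $r\ge3$ it equals $B_5\pa_t$. Moreover $r_1\ge\frac{11}4$, so $K^Y\ge c\,\En$ on $[\frac94,\frac52]$ with $c$ independent of $a$. By $(\ref{KW})$, half of this absorbs $B_5K^{W_2}$ if $a_0$ is small enough.
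\end{proof}

\section{The energy inequality}
We have imposed no boundary condition at the horizon. None is needed, because the flux has a sign.

\begin{proposition}\label{div}
Let $V$ be a locally Lipschitz vector field on $\{r\ge r_H\}$, with $V$ and $\nabla V$ bounded, which is future causal or zero on $\mathcal H^+$. Then every solution satisfies, for $0\le\tau_1<\tau_2<\tau_*$,
\[
\int_{\Sigma_{\tau_2}}T(V,n)+\int_{\{\tau_1\le t^*\le\tau_2\}}K^V\le\int_{\Sigma_{\tau_1}}T(V,n).
\]
Equality holds if $V$ vanishes on $\mathcal H^+$.
\end{proposition}
\begin{proof}
For small $\gamma>0$, let $\chi(r)$ increase linearly from $0$ to $1$ on $[r_H+\gamma,r_H+2\gamma]$ and decrease linearly to $0$ on $[\gamma^{-1},2\gamma^{-1}]$. Apply $(\ref{weak})$ to $\psi(t^*)\chi V$, with $\psi\ge0$ smooth and compactly supported. The cutoff $\chi$ produces the term $\psi\chi'T(V,\nabla r)$.

Near $\mathcal H^+$, both $V+C(r-r_H)n$ and $P$ are future causal. By $(\ref{gradr})$ it follows that $T(V,\nabla r)\ge-C(r-r_H)\En$. Thus on both transition intervals the cutoff term is bounded below by $-C\psi\En$, whose integral over these intervals tends to zero with $\gamma$. We obtain
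\[
\int\big(\psi K^V+\psi'\,T(V,\nabla t^*)\big)\le\psi(0)\int_{\Sigma_0}T(V,n).
\]
Now let $\psi$ tend to the indicator function of $[\tau_1,\tau_2]$. For the last statement, apply the inequality to $\pm V$.
\end{proof}

\section{The decay estimates}\label{estsec}
Applying Proposition~\ref{div} to $V_2$, and using Proposition~\ref{V2prop}, we obtain

\begin{theorem}\label{bound}
There are absolute constants $a_0>0$ and $C$ such that, for $0\le a\le a_0$, every solution with $0\le p\le\rho$ satisfies
\[
E(\tau)+\int_{\mathcal R_\tau\cap\{r<r_1\}}(p+d^2\En)\le CE(0),\qquad0\le\tau<\tau_*.
\]
\end{theorem}

Applying it to $V_1$, and using Proposition~\ref{V1prop}, we obtain

\begin{theorem}\label{iled}
Let $0\le a<1$, $0<k\le1$ and $0<\delta<1$. There is a constant $C$, depending only on $a$, $k$, $\delta$, such that every solution with $k\rho\le p\le\rho$ satisfies, for $0\le\tau<\tau_*$,
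\[
\int_{\mathcal R_\tau\setminus\{r_1\le r\le r_2\}}
\left(\frac\rho r+\frac{d^2}{r^2}\Big(\frac{T_{22}+T_{33}}r+\frac{\En}{r^{1+\delta}}\Big)\right)\le C\big(E(0)+E(\tau)\big).
\]
For $a\le a_0$, the right hand side can be replaced by $CE(0)$. For $a=0$, the integral extends over all of $\mathcal R_\tau$.
\end{theorem}

This locates the energy at late times.

\begin{corollary}\label{final}
Consider a global solution with $k\rho\le p\le\rho$. If $a>a_0$, assume in addition that $E$ is bounded. Then for every $0<\gamma<1$,
\[
\lim_{\tau\to\infty}\int_{\Sigma_\tau\cap\{d\ge\gamma,\ r\le(1-\gamma)\tau\}}\En=0.
\]
\end{corollary}
\begin{proof}
By Theorem~\ref{iled}, $\mathcal D$ is integrable on $\{t^*\ge0\}$. Let $\psi(r)\ge0$ equal $1$ on $\{d\ge\gamma,\ r\le6\}$ and be supported in $\{d\ge\gamma/2,\ r\le7\}$. Apply Proposition~\ref{div} to $\psi n$ and average over $\tau_1\in[\tau-1,\tau]$. This gives
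\[
\int_{\Sigma_\tau}\psi\En\le C\int_{\{\tau-1\le t^*\le\tau\}}\mathcal D\to0.
\]

For $r\ge6$ we treat the outgoing and ingoing energy separately (compare~\cite{sh} for waves). Let $\ell_\pm=e_0\pm e_1$. For $r\ge5$,
\[
\nabla(t^*\mp r)=-\ell_\pm+O(r^{-1}),\qquad K^{\ell_\pm}=\pm\frac Sr+O(r^{-2})\En,
\]
and $0\le T(\ell_+,\ell_-)=U\le\rho+S$. The formula for $K^{\ell_\pm}$ follows from $(\ref{Kfar})$ and the expression of $e_0$ in terms of the Killing fields. Let $\vartheta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,\gamma/2]$ and to $1$ on $[\gamma,\infty)$. Set
\[
V=(1-\chi_1)\left(\vartheta\Big(\frac{t^*-r}\tau\Big)\ell_-+\vartheta\Big(\frac{t^*+r}\tau\Big)\ell_+\right).
\]
In $\mathcal R_\tau$ we have $r\le\tau$ wherever one of the factors $\vartheta'$ is nonzero. Hence, in $\mathcal R_\tau$,
\[
|K^V|\le C\Big(\frac{\rho+S}r+\frac\En{r^2}\Big)\one_{r\ge5}\,\one_{t^*+r\ge\gamma\tau/2}
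\le C\,\mathcal D\,\one_{t^*+r\ge\gamma\tau/2},
\]
with $C$ independent of $\tau$. The integral of the right hand side tends to zero. So does $\int_{\Sigma_0}T(V,n)$, as $V$ is supported in $r\ge\gamma\tau/2$ on $\Sigma_0$. On $\Sigma_\tau$ the field $V$ is future causal or zero, and equals $2e_0$ for $6\le r\le(1-\gamma)\tau$. Proposition~\ref{div} completes the proof.
\end{proof}

\section{Stationary tori}\label{torsec}
From now on the fluid is barotropic:
\begin{equation}\label{eos}
\rho=\varrho(p),\qquad\varrho\text{ continuous and concave on }[0,\infty),\quad\varrho(0)=0,\quad\varrho(p)\ge p.
\end{equation}
These conditions imply $\varrho'\ge1$. They say that the sound speed is at most that of light and does not decrease with the density. Define the enthalpy and its vacuum value by
\[
h(p)=\exp\int_1^p\frac{d\tilde p}{\varrho(\tilde p)+\tilde p},\qquad m=\lim_{p\to0}h(p).
\]
Thus $m=0$ exactly when $\int_0^1dp/(\varrho(p)+p)$ diverges, as it does for $p=k\rho$.

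By concavity $h\to\infty$ as $p\to\infty$. We may therefore define $\Pi$ on $\mathbb R$ by $\Pi(h(p)^2)=p$ and by $\Pi(s)=0$ for $s\le m^2$. Then
\[
2\Pi'(h^2)=\frac{\varrho+p}{h^2},\qquad\frac d{dp}\log\frac{\varrho+p}{h^2}=\frac{\varrho'-1}{\varrho+p}\ge0.
\]
Hence $\Pi$ is locally Lipschitz.

The next proposition joins two flows of constant specific angular momentum along a vortex sheet. The case $\xi_+=\xi_-$ is the classical construction of~\cite{ajs}.

\begin{proposition}\label{glue}
Let $\xi_+$, $\xi_-$ be linear combinations of $dt$ and $d\phi$ with constant coefficients. Put $s_\pm=-g^{-1}(\xi_\pm,\xi_\pm)$ and $s=\min(s_+,s_-)$. Let $\mathcal U$ be a nonempty open set, relatively compact in $\{(r,\theta):r>r_H,\ 0<\theta<\pi\}$, with $s>m^2$ in $\mathcal U$ and $s=m^2$ on $\pa\mathcal U$.

Set $p=\Pi(s)\one_{\mathcal U}$. In $\mathcal U$, let $u$ be the future unit vector parallel to $\xi_+$ where $s_+\le s_-$, and parallel to $\xi_-$ elsewhere. This defines a nonzero stationary solution, with $p$ Lipschitz and $T$ bounded and of compact spatial support.
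\end{proposition}
\begin{proof}
The pressure is Lipschitz because $\Pi(s)$ vanishes on $\pa\mathcal U$. Let $w_\pm$ equal $2\Pi'(s)$ on the part of $\mathcal U$ where $\xi_\pm$ is used, and zero elsewhere. As $h^2=s$ in $\mathcal U$,
\[
T=w_+\,\xi_+\otimes\xi_++w_-\,\xi_-\otimes\xi_-+pg.
\]
The functions $w_\pm$ are bounded and depend only on $(r,\theta)$, while the vectors $\xi_\pm^\mu$ have only $t$ and $\phi$ components. Hence $\nabla_\mu(w_\pm\xi_\pm^\mu)=0$ in the sense of distributions. Since $\xi_\pm$ is closed, $\xi_\pm^\mu\nabla_\mu\xi_{\pm\nu}=-\frac12\pa_\nu s_\pm$. Therefore
\[
\nabla^\mu T_{\mu\nu}=-\tfrac12w_+\pa_\nu s_+-\tfrac12w_-\pa_\nu s_-+\pa_\nu p.
\]
This vanishes by the chain rule for Lipschitz functions.
\end{proof}

The proof also shows that the entropy current $(\rho+p)h^{-1}u$ is conserved. These solutions are thus not excluded by an entropy condition.

\begin{theorem}\label{tori}
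Let $0<a<1$ and $r_1\le\alpha<\beta\le r_2$. For every equation of state $(\ref{eos})$ there is a nonzero stationary axisymmetric solution, with bounded $T$, supported in $\alpha\le r\le\beta$. If $m=0$, it can be chosen with $\rho>0$ on the whole equatorial annulus $\{\alpha<r<\beta,\ \theta=\pi/2\}$.
\end{theorem}
\begin{proof}
Set $G_\pm(r)=(\sqrt\Delta\pm a)/r^2$. Differentiation gives
\[
G_\pm'=-\frac{b_\pm}{r^4\sqrt\Delta}.
\]
By $(\ref{bpm})$, $G_+$ is strictly decreasing on $[r_1,r_2]$ and $G_-$ is strictly increasing there. Let $\kappa_+=G_+(\alpha)$ and $\kappa_-=G_-(\beta)$. For a constant $c>0$, define
\[
\xi_\pm=c\,\big(-\kappa_\pm\,dt+(a\kappa_\pm\pm1)\,d\phi\big).
\]
Evaluating these forms on $e_0$ and $e_3$, we find $qs_\pm=c^2\big(A_\pm(r)^2-\Theta_\pm(\theta)^2\big)$, where
\[
A_\pm=\frac{r^2\kappa_\pm\mp a}{\sqrt\Delta}=1+\frac{r^2(\kappa_\pm-G_\pm)}{\sqrt\Delta},\qquad
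\Theta_\pm=\frac{1\pm a\kappa_\pm\cos^2\theta}{\sin\theta}.
\]
By the monotonicity of $G_\pm$,
\[
A_\pm>1\ \text{ on }(\alpha,\beta),\qquad A_+(\alpha)=A_-(\beta)=1.
\]
Next, $a\kappa_+>0$, and $a\kappa_-\le\frac14$ because $a(\sqrt\Delta-a)\le\Delta/4\le r^2/4$. As $\sin\theta\le1-\frac12\cos^2\theta$, it follows that $\Theta_\pm\ge1$. Moreover $\Theta_\pm(\pi/2)=1$, and $\Theta_\pm\to\infty$ at the poles.

Consequently the open set
\[
\mathcal U_0=\{\alpha<r<\beta,\ A_+>\Theta_+,\ A_->\Theta_-\}
\]
contains the equatorial annulus and stays away from the axis. We have $s>0$ in $\mathcal U_0$. At each boundary point, including any with $r=\alpha$ or $r=\beta$, one of the inequalities $A_\pm\ge\Theta_\pm$ is an equality. So $s=0$ on $\pa\mathcal U_0$. Choose $c$ so large that $\mathcal U=\mathcal U_0\cap\{s>m^2\}$ is nonempty, and apply Proposition~\ref{glue}. If $m=0$, then $\mathcal U=\mathcal U_0$.
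\end{proof}

Taking $p=k\rho$, we see that the range of radii omitted in Theorem~\ref{iled} cannot be reduced. Systems of corotating and counterrotating tori have been studied in~\cite{ps}. There each torus surrounds its own stable circular geodesic, whereas here each stream is supported by the pressure of the other.

\section{The criterion for decay}
\begin{theorem}\label{class}
Let $0\le a<1$ and let the equation of state satisfy $(\ref{eos})$. The following are equivalent.
\begin{enumerate}
\item[(i)] Every global solution satisfies, for every $R$,
\[
\lim_{\tau\to\infty}\frac1\tau\int_{\mathcal R_\tau\cap\{r\le R\}}(\rho+d^2\En)=0.
\]
\item[(ii)] There is no nonzero stationary solution of finite energy.
\item[(iii)] $a=0$ and $\displaystyle\int_0^1\frac{dp}{\varrho(p)+p}=\infty$.
\end{enumerate}
\end{theorem}

The integral in (iii) is familiar from the question of whether a static star has finite radius~\cite{rs}. Its divergence allows $p/\rho\to0$ at vacuum, as for $\varrho\sim p\,|\log p|$, so Theorem~\ref{iled} does not suffice to prove (i).

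\begin{proof}
Clearly (i) implies (ii).

Suppose that (iii) fails. If $a>0$, then (ii) fails by Theorem~\ref{tori}. If $a=0$ and $m>0$, we use the tori of~\cite{ajs}. Take $\xi_+=\xi_-=c(-dt+l\,d\phi)$ with $l^2=128/9$, so that
\[
s=c^2\Big(\frac r{r-2}-\frac{l^2}{r^2\sin^2\theta}\Big),\qquad
\pa_rs\big|_{\theta=\pi/2}=\frac{2c^2}{r^3}\Big(l^2-\frac{r^3}{(r-2)^2}\Big).
\]
This function has a strict local maximum at $(8,\pi/2)$, with value $10c^2/9$. Choose $c$ so that this value slightly exceeds $m^2$. Proposition~\ref{glue} applies to the component of $\{s>m^2\}$ containing that point, and again (ii) fails.

It remains to show that (iii) implies (i). Let $a=0$. By Theorem~\ref{bound} we have $E(\tau)\le CE(0)$, and we may assume $E(0)>0$. The same theorem shows that the mean of $p+d^2\En$ over $\mathcal R_\tau\cap\{r<3\}$ tends to zero. By Jensen's inequality, so does the mean of $\rho$.

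For $r\ge3$, let a bar denote the mean over $[0,\tau]\times\mathbb S^2$ at fixed $r$, and set $y=\Delta\overline{T}_{11}$. For $F=\varphi(r)\Delta/r^2$, formula $(\ref{KF})$ reduces to
\[
r^2K^X=\varphi'\Delta T_{11}+\varphi\,\big((r-3)S+3p-\rho\big).
\]
Apply Proposition~\ref{div} with arbitrary $\varphi\in C_c^\infty(3,\infty)$. We obtain
\begin{equation}\label{ode}
y'=(r-3)\bar S+3\bar p-\bar\rho+\nu,\qquad\int_3^\infty|\nu|\,dr\le\varepsilon:=\frac{CE(0)}\tau,
\end{equation}
where the function $\nu$ comes from the integrals over $\Sigma_0$ and $\Sigma_\tau$. In particular, $y$ is absolutely continuous on bounded subintervals of $[3,\infty)$. The energy bound also gives
\begin{equation}\label{yint}
\int_3^\infty y\,dr\le CE(0).
\end{equation}

By Jensen's inequality and $(\ref{alg1})$, we have $\bar\rho\le\varrho(\bar p)\le\varrho(y/\Delta)$. Thus the positive function $\tilde y=y+\varepsilon+\int_3^r|\nu|$ satisfies
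\[
y\le\tilde y\le y+2\varepsilon,\qquad\tilde y'\ge-\varrho(\tilde y/\Delta).
\]
For large $\tau$, let $R_\tau=1/(4\varepsilon)$, and on $[3,R_\tau]$ define $z=\min(\tilde y,1/r)$. Put
\[
\lambda(p)=\frac{\varrho(p)}p,\qquad H(x)=\int_x^1\frac{dp}{\varrho(p)}.
\]
The function $\lambda$ is nonincreasing and at least $1$. By (iii), $H(x)\to\infty$ as $x\to0$. We claim that, almost everywhere on $[3,R_\tau]$,
\begin{equation}\label{osg}
\frac d{dr}H(z^3)=-\frac{3z'}{z\lambda(z^3)}\le\frac3\Delta+6y.
\end{equation}
Where $\tilde y\le1/r$, we have $z/\Delta\ge z/r^2\ge z^3$, and therefore
\[
-z'\le\frac z\Delta\,\lambda(z/\Delta)\le\frac z\Delta\,\lambda(z^3).
\]
Where $\tilde y>1/r$, the left hand side of $(\ref{osg})$ is at most $3/r$, while $y\ge1/r-2\varepsilon\ge1/(2r)$. This proves the claim.

Integrate $(\ref{osg})$ from $r$ to $R_\tau$, and use $(\ref{yint})$ and $z(R_\tau)\le1/R_\tau$. We find
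\[
H\big(z(r)^3\big)\ge H(R_\tau^{-3})-C\big(1+E(0)\big).
\]
The right hand side tends to infinity with $\tau$, so $z\to0$ uniformly. On a fixed interval $[3,R]$ we thus have $z=\tilde y$ for large $\tau$. Hence $y$, $\bar p$ and $\bar\rho$ tend to zero uniformly there. Integrating $(\ref{ode})$ now shows that $\int_3^R(r-3)\bar S\,dr\to0$. Since $T_{00}\le T_{11}+S+\rho$, statement (i) follows.
\end{proof}

\section{Comments}
Theorems~\ref{bound} and~\ref{iled} are a priori estimates, with constants independent of the time of existence. We do not address the existence of global weak solutions for general data. The conclusions of Section~\ref{possec} are, however, linear in $(T,\rho,p)$. Both theorems therefore hold for any conserved $T$ such that $(T,\rho,p)$ takes values in the closed convex cone generated by the allowed fluid states. This covers mixtures of interacting fluids and weak $L^1$ limits of approximate solutions. With $\rho=p=0$, it also covers gases of massless particles, with or without collisions.

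We have proved boundedness of the energy only for $a\le a_0$. For larger $a$, the fluid might be able to extract an unlimited amount of rotational energy, and we do not know whether $E(\tau)$ can be removed from Theorem~\ref{iled}. Theorems~\ref{tori} and~\ref{class} do not depend on this question.

The tori of Theorem~\ref{tori} contain a vortex sheet. When $m=0$, their velocity approaches that of light at the vacuum boundary, although $T$ stays bounded. We make no claim that they are stable.

\end{document}
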